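\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,geometry,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fl}{\mathrm{Fl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{{\bf Infinite Charge Renormalization and the Landau Pole\\ in Algebraic QED}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
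\maketitle

\begin{abstract}
We give non-perturbative proofs, in algebraic quantum field theory, of versions of two classical claims about QED at short distances. The electromagnetic field is a closed Wightman 2-form affiliated with a local net on 4-dimensional Minkowski space-time. The first claim is K\"all\'en's. If a tempered electron field creates states which retain a non-zero charge at arbitrarily small distances, then the running charge $\alpha$ grows at least logarithmically, so that $Z_3=0$. The second is Landau's. On any range of scales where a unit charge can be localized at the energy cost set by the uncertainty principle, the $\beta$-function satisfies $\beta\geq b\,\alpha^2$, and the range ends at a finite energy. The same inequality holds wherever a loop operator of unit flux can be cut into charge transporters of bounded cost. We assume no scale invariance, no phase space condition, no energy bounds for the fields, and nothing about the other renormalization constants.
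\end{abstract}

\tableofcontents

\section{Introduction}

Whether QED survives the removal of its ultraviolet cutoff is one of the oldest open questions of field theory. K\"all\'en argued in 1953 that its renormalization constants cannot all be finite \cite{Ka}. He made no claim to rigour, and his argument was never made into a proof; see Weinberg's account \cite{We}. Landau and Pomeranchuk inferred from the leading logarithms that the effective charge blows up at a finite energy unless the physical charge vanishes \cite{LP}. This uses perturbation theory beyond its range. It leaves open the alternative of Gell-Mann and Low \cite{GL}, a finite bare charge at a zero of the $\beta$-function, which was pursued in \cite{JWB,Ad}. The evidence against this alternative is numerical \cite{Go}, or it rests on positivity arguments in a short distance limit assumed to be scale invariant or conformal \cite{BJ,APSW,AS}.

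In the algebraic approach the question concerns the local gauge principle. Roberts \cite{Rob} proposed to describe the electromagnetic field by unitaries attached to loops, and the transport of charge by the formal expressions
\begin{equation}\label{transp}
\psi(\partial_0p)\; e^{i\int_p A_\mu dp^\mu}\;\psi(\partial_1p)^* \ ,
\end{equation}
where $p$ is a path and $\psi$ is the electron field. Ciolli, Ruzzi and Vasselli carried out the first half of this programme \cite{CRV}. They showed that an electromagnetic field $F_{\mu\nu}$, free or not, defines a representation of their net of causal loops, and they left the realization of the transporters as an open problem. Later work with Buchholz dealt with linked loops \cite{BCRV1} and with static charges \cite{BCRV2}. Here we show that pointlike dynamical charges obstruct the programme at short distances, and that the obstruction is the Landau pole.\smallskip

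The two-point function of $F_{\mu\nu}$ defines a running squared charge $\alpha(\lambda)$ at the length $\lambda$, and its derivative $\beta=-\lambda\, d\alpha/d\lambda\geq0$. Gauss's law defines the charge $Q_\lambda$ in a ball of size $\lambda$. If a state has energy of order $1/\lambda$, and a measurement of $|Q_\lambda|$ in it gives at least $q$ with a fixed probability, we prove that
\begin{equation}\label{basic}
q^2\ \leq\ C\,\beta(\lambda) \ .
\end{equation}
The constant does not depend on the scale, on the coupling, or on the number of fields. Three results follow.
\begin{itemize}
\item \emph{K\"all\'en's theorem} (Theorem \ref{kallen}). For a tempered electron field the energy condition holds automatically at most scales. If the charge of the electron does not fade away at short distances, then $\alpha(\lambda)\geq c\log(1/\lambda)$. So the bare charge is infinite. The electron field need be neither local nor Lorentz covariant.
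\item \emph{Landau's inequality} (Theorem \ref{landau}). A unit charge has flux of order $\alpha(\lambda)$. If unit charges are pointlike for $\lambda_-\leq\lambda\leq\lambda_+$, then
\begin{equation}\label{LI}
\frac1{\alpha(\lambda_-)}\ \leq\ \frac1{\alpha(\lambda_+)}-b\,\log\frac{\lambda_+}{\lambda_-} \ ,\qquad b>0 \ .
\end{equation}
Hence $\lambda_-$ is bounded away from zero. No smallness of $\alpha$ is required.
\item \emph{Charge transporters} (Theorems \ref{cut} and \ref{dich}). Inequality (\ref{LI}) also holds wherever a loop operator of unit flux is built from two transporters of bounded cost. Moreover, the Wilson loops of \cite{CRV} stay regular at short distances only if the bare charge is finite. So the loops and the charges cannot both survive the short distance limit.
\end{itemize}
These are theorems about pointlike charges. What they leave open is stated in Section \ref{concl}.\smallskip

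The strategy is that of Baker and Johnson \cite{BJ}. At a fixed point the current annihilates the vacuum, so it vanishes by the Federbush--Johnson theorem \cite{FJ}, and no charge is left. The difficulty is that no limit theory is at hand. Its Wightman functions need not exist, and charged states might decouple from its vacuum. Control of fields in the scaling limit has been obtained from phase space conditions \cite{BDM}, and the survival of a charge is treated in \cite{DMV} as a condition similar to our energy condition.

We work instead at a fixed scale, and use the fact that a local event which is very unlikely in the vacuum is unlikely in every state of low energy. Bounds in this direction were given by Longo for localized states \cite{Lo} and by Falcone and Conti for coherent states \cite{FC}. Charged states are not localized, so Section \ref{S3} proves the estimate we need. Its ingredients are old. One is a double commutator inequality of Bogoliubov type, which gives a variant of Buchholz's harmonic analysis of local operators \cite{Bu}. The other is the analyticity behind the Reeh--Schlieder theorem, used as by Borchers \cite{Bo}.

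\section{Preliminaries}\label{S2}

In this section we list the assumptions and define the running charge. We write $x=(x^0,\vec x)$ and $O_r:=\{|x^0|+|\vec x|<r\}$. The spectral projections of a self-adjoint operator $X$ are denoted by $\one(|X|>s)$ and the like.

\subsection{The net and the electromagnetic field}

\begin{itemize}
\item[(A)] A Hilbert space $\cH$ carries a continuous unitary representation $U(x)=e^{iP\cdot x}$ of $\bR^4$, with spectrum in the closed forward cone $\overline V_+$ and an invariant unit vector $\Omega$. We set $H:=P^0$, $\tau_x:=\mathrm{Ad}\,U(x)$ and $\omega:=(\Omega,\cdot\,\Omega)$.
\item[(B)] To the bounded open sets $O\subset\bR^4$ there corresponds an isotonous, causal, translation covariant net of von Neumann algebras $\cA(O)$ on $\cH$. For $A\in\cA(O)$ we have $\tau_{\vec x}(A)\to\omega(A)\one$ weakly as $|\vec x|\to\infty$.
\item[(C)] $F_{\mu\nu}=-F_{\nu\mu}$ is a translation covariant operator valued tempered distribution on a dense domain $\cD\ni\Omega$, and $dF=0$. If $f^{\mu\nu}$ is a real antisymmetric test function supported in $O$, then $F(f):=\frac12F_{\mu\nu}(f^{\mu\nu})$ is essentially self-adjoint on $\cD$, and its closure, again written $F(f)$, is affiliated with $\cA(O)$. The vacuum two-point function of $F$ is Lorentz covariant and not zero.
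\end{itemize}
This is the setting of \cite{CRV}, with strong causality expressed through the net. In the vacuum sector the limit in (B) is the cluster property. The space $\cH$ may also contain charged sectors, for which (B) says that local measurements far from the charge see the vacuum. Lorentz transformations need not be implemented on these sectors. The current is \emph{defined} by $j_\nu:=\partial^\mu F_{\mu\nu}$.

\subsection{The running charge}

\paragraph{The spectral measure.} We use the K\"all\'en--Lehmann representation of a closed 2-form (see \cite{Ste} and \cite[Section 5]{BCRV1}). There is a polynomially bounded positive measure $\rho\neq0$ on $[0,\infty)$ such that
\begin{equation}\label{KL}
(F(f)\Omega,F(g)\Omega)=\int d\rho(m)\,\langle f,g\rangle_m \ ,\qquad
\langle f,g\rangle_m:=-\int\frac{d^3p}{(2\pi)^32p_0}\,\overline{\widehat h^\mu(p)}\,\widehat k_\mu(p) \ .
\end{equation}
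Here $h^\mu=\partial_\nu f^{\mu\nu}$, $k^\mu=\partial_\nu g^{\mu\nu}$ and $p_0=(\vec p^{\,2}+m^2)^{1/2}$. Each $\langle\cdot,\cdot\rangle_m$ is positive semidefinite.

Fix an integer $N\geq1$ with $\int(1+m^2)^{-N}d\rho<\infty$, and put
\begin{equation}\label{alpha}
\alpha(\lambda):=\int\frac{d\rho(m)}{(1+\lambda^2m^2)^N} \ ,\qquad
\beta(\lambda):=-\lambda\,\alpha'(\lambda)=2N\int\frac{\lambda^2m^2\,d\rho(m)}{(1+\lambda^2m^2)^{N+1}} \ .
\end{equation}
We normalize $F$ so that $e^{iF}$ gives the Wilson loops of unit charge. Then, for $N=1$, $\alpha(\lambda)$ is the invariant charge of Gell-Mann and Low at momentum $1/\lambda$. The renormalized charge, the bare charge and the photon renormalization constant are given by
\[
e^2:=\alpha(\infty)=\rho(\{0\}) \ ,\qquad e_0^2:=\alpha(0+)=\rho([0,\infty)) \ ,\qquad Z_3:=e^2/e_0^2 \ .
\]
Clearly $\beta\leq2N\alpha$. For $\lambda/2\leq\lambda'\leq\lambda$ we have $\beta(\lambda')\geq\beta(\lambda)/4$ and $\alpha(\lambda')\leq4^N\alpha(\lambda)$. Integration over $\lambda'$ gives
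\begin{equation}\label{dyadic}
\beta(\lambda)\leq C\big(\alpha(\lambda/2)-\alpha(\lambda)\big) \ ,\qquad
\frac{\beta(\lambda)}{\alpha(\lambda)^2}\leq C\Big(\frac1{\alpha(\lambda)}-\frac1{\alpha(\lambda/2)}\Big) \ .
\end{equation}

\paragraph{The charge operators.} For a test 2-form $f$ set $f_\lambda(x):=\lambda^{-2}f(x/\lambda)$, so that $F(f_\lambda)$ is a flux. Fix an even test function $\vartheta\geq0$ on $\bR$, with integral $1$ and support in $|t|<1/100$. Fix a real test function $\varphi$ on $\bR^3$, equal to $1$ for $|\vec x|\leq1/2$ and to $0$ for $|\vec x|\geq3/4$. Let $\mathsf q$ be the 2-form whose only components are $\mathsf q^{0k}=-\mathsf q^{k0}=-\vartheta\,\partial_k\varphi$. The operator
\[
Q_\lambda:=F(\mathsf q_\lambda)=\int d^4x\;\lambda^{-1}\vartheta(x^0/\lambda)\,\varphi(\vec x/\lambda)\,j_0(x)
\]
is affiliated with $\cA(O_\lambda)$. It is the electric flux through a thick sphere, that is, the charge inside it.

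\begin{lemma}\label{twopoint}
Let $f,g$ be real test 2-forms. There is $C$, depending only on $f,g,\vartheta,\varphi$ and $N$, such that for all $\lambda>0$:
\begin{itemize}
\item[(i)] $|(F(f_\lambda)\Omega,F(g_\lambda)\Omega)-\alpha(\lambda)\langle f,g\rangle_0|\leq C\beta(\lambda)$;
\item[(ii)] $\|F(f_\lambda)\Omega\|^2+\|\lambda HF(f_\lambda)\Omega\|^2\leq C\alpha(\lambda)$;
\item[(iii)] $\|Q_\lambda\Omega\|^2\leq C\beta(\lambda)$.
\end{itemize}
\end{lemma}
\begin{proof}
A change of variables gives $\langle f_\lambda,g_\lambda\rangle_m=\langle f,g\rangle_{\lambda m}$. The function $\Gamma:=-\overline{\widehat h^\nu}\,\widehat k_\nu$ is of Schwartz class and vanishes to second order at $p=0$. So $\langle f,g\rangle_m$ decreases rapidly in $m$. Moreover, $\partial(\Gamma/p_0)/\partial m^2$ is bounded by $1/|\vec p\,|$ times a rapidly decreasing function of $\vec p$. Hence $\langle f,g\rangle_m$ is Lipschitz in $m^2$, and
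\[
\big|\langle f,g\rangle_m-(1+m^2)^{-N}\langle f,g\rangle_0\big|\leq C\,m^2(1+m^2)^{-N-1} \ .
\]
Replacing $m$ by $\lambda m$ and integrating against $\rho$ proves $(i)$. Part $(ii)$ follows from $(i)$ and $\beta\leq2N\alpha$, since $\lambda HF(f_\lambda)\Omega$ is $F((\partial_0f)_\lambda)\Omega$ up to a phase. For $f=g=\mathsf q$ one finds $\Gamma=m^2\vec p^{\,2}|\widehat\vartheta\,\widehat\varphi|^2$. Thus $\langle\mathsf q,\mathsf q\rangle_0=0$, and $(i)$ gives $(iii)$.
\end{proof}

\section{Low energy states and vacuum fluctuations}\label{S3}

This section contains the technical tool of the paper. It uses only (A) and (B), and $c$ denotes positive numerical constants. For $r>0$ and $K\geq1$ we put
\[
\cB(r,K):=\{\xi\in D(H^{1/2}) \ : \ \|\xi\|\leq1 \ ,\ \ r\|H^{1/2}\xi\|^2\leq K\} \ .
\]
We first show that these vectors approach the vacuum at a uniform rate.

\begin{lemma}\label{far}
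Let $A=A^*\in\cA(O_2)$ with $\|A\|\leq1$, let $\xi\in\cB(1,K)$, and let $L\geq1$. There is $a\in O_{L+1}$ such that
\[
(\xi,\tau_a(A)\xi)\leq\omega(A)\|\xi\|^2+c\,(K/L)^{1/2} \ .
\]
\end{lemma}
\begin{proof}
Fix a smooth probability density $\chi$ supported in $O_1$, and set $B:=\int\chi(z)\tau_z(A)\,d^4z$. Let $n=e_0\pm e_j$ be one of six lightlike vectors, so that $0\leq P_n:=n\cdot P\leq2H$. The norm derivative $B_n$ of $s\mapsto\tau_{sn}(B)$ at $0$ exists. Both $B$ and $B_n$ lie in $\cA(O_3)$, and $\|B_n\|\leq c$.

For real $w\in C_c(\bR^3)$ put
\[
X:=\int w(\vec x)\,\tau_{\vec x}(B)\,d^3x \ ,\qquad Y:=\int w(\vec x)\,\tau_{\vec x}(B_n)\,d^3x=i[P_n,X] \ .
\]
Since $s\mapsto\tau_{sn}(X)$ is norm differentiable, $e^{itX}$ preserves $D(P_n)$, and on this domain
\[
0\ \leq\ e^{-itX}P_ne^{itX}=P_n+\int_0^te^{-isX}Ye^{isX}ds\ \leq\ P_n+tY+\tfrac12t^2\|[X,Y]\| \ .
\]
The positivity of the right side extends to the form domain. As $t\in\bR$ is arbitrary,
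\[
(\xi,Y\xi)^2\leq4K\,\|[X,Y]\| \ .
\]
By causality $[\tau_{\vec x}(B),\tau_{\vec y}(B_n)]=0$ for $|\vec x-\vec y|>6$, so $\|[X,Y]\|\leq c\|w\|_2^2$. Since $w$ is arbitrary, the function $\vec x\mapsto(\xi,\tau_{\vec x}(B_n)\xi)$ has squared $L^2$-norm at most $cK$.

Let $G(\vec x):=(\xi,\tau_{\vec x}(B)\xi)-\omega(A)\|\xi\|^2$. Taking differences of $n=e_0\pm e_j$, we find $\int|\nabla G|^2d^3x\leq cK$. By (B), $G$ vanishes at infinity. So for every unit vector $\vec e$,
\[
G(L\vec e\,)^2\leq\Big(\int_L^\infty|\nabla G(s\vec e\,)|\,ds\Big)^2\leq\frac1L\int_L^\infty|\nabla G(s\vec e\,)|^2\,s^2ds \ .
\]
Averaging over $\vec e$ yields a point $\vec x$ with $|\vec x|=L$ and $G(\vec x)\leq c(K/L)^{1/2}$. Finally, $(\xi,\tau_{\vec x}(B)\xi)$ is an average of the numbers $(\xi,\tau_{\vec x+z}(A)\xi)$, $z\in O_1$, and one of them is not larger than the average.
\end{proof}

The next step is to condition on the absence of a rare event far away. This changes the vector only a little, and analyticity then shows that the event is absent near the origin too.

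\begin{proposition}\label{rare}
For $K\geq1$ and $0<\delta<1$ there is $\eps>0$, depending only on $K$ and $\delta$, with the following property. If $r>0$ and $\Pi\in\cA(O_r)$ is a projection with $\omega(\Pi)\leq\eps$, then $\|\Pi\xi\|\leq\delta$ for all $\xi\in\cB(r,K)$.
\end{proposition}
\begin{proof}
Conditions (A) and (B) are invariant under a change of the unit of length, so let $r=1$. Let $\vec\nu_1,\dots,\vec\nu_4$ be the unit vectors pointing to the vertices of a regular tetrahedron, and $n_i:=\frac14(1,\vec\nu_i)$. The $n_i$ form a basis of $\bR^4$, the operators $P_i:=n_i\cdot P$ are positive, and $\sum_iP_i=H$. Put $y(s):=\sum_is_in_i$ and $I:=[-\frac12,\frac12]^4$.

Let $0<t\leq1\leq L$ and $0<\eps<1$, to be fixed below. Define
\[
T:=\int_I\tau_{y(s)}(\Pi)\,d^4s\ \in\cA(O_2) \ ,\qquad A:=\one(T>\eps^{1/2}) \ .
\]
Since $\omega(T)\leq\eps$, we have $\omega(A)\leq\eps^{1/2}$. Lemma \ref{far} gives $a\in O_{L+1}$ such that $\eta:=(\one-\tau_a(A))\xi$ satisfies
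\begin{equation}\label{eta}
\|\xi-\eta\|^2\leq\eps^{1/2}+c(K/L)^{1/2} \ ,\qquad(\eta,\tau_a(T)\eta)\leq\eps^{1/2} \ .
\end{equation}

For a unit vector $\phi$ consider $G(s):=(\phi,\Pi\,e^{i\sum_is_iP_i}\eta)$. This function is holomorphic on the product of four upper half-planes, continuous up to the boundary, and bounded by $1$. Write $-a=y(s^a)$ and $J:=s^a+I$. The second inequality in (\ref{eta}) gives $\int_J|G|^2d^4s\leq\eps^{1/2}$.

Let $p_t(s)=t/\pi(t^2+s^2)$ be the Poisson kernel. On $J$ we have $|s_i|\leq cL$, hence $\prod_ip_t(s_i)\geq\theta:=(ct/L^2)^4$. We apply the Poisson inequality for $\log|G|\leq0$ in each variable, and then Jensen's inequality on $J$, which has volume $1$:
\[
\log|G(it,it,it,it)|\leq\int\prod_ip_t(s_i)\,\log|G(s)|\,d^4s\leq\theta\int_J\log|G|\,d^4s\leq\frac\theta4\log\eps \ .
\]
Thus $\|\Pi e^{-tH}\eta\|\leq\eps^{\theta/4}$. Since $(1-e^{-x})^2\leq x$ for $x\geq0$, we conclude that
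\[
\|\Pi\xi\|\leq\|\Pi e^{-tH}\eta\|+\|\xi-\eta\|+\|(\one-e^{-tH})\xi\|
\leq\eps^{\theta/4}+\big(\eps^{1/2}+c(K/L)^{1/2}\big)^{1/2}+(tK)^{1/2} \ .
\]
Choose first $t$ small, then $L$ large, and finally $\eps$ small.
\end{proof}

Chebyshev's inequality, with $M=\eps^{-1/2}$, puts this in the form we shall use.

\begin{corollary}\label{cheb}
For $K\geq1$ and $0<\delta<1$ there is $M=M(K,\delta)$ with the following property. If $X=X^*$ is affiliated with $\cA(O_r)$ and $\Omega\in D(X)$, then
\[
\big\|\one(|X|>M\|X\Omega\|)\,\xi\big\|\leq\delta \ ,\qquad\xi\in\cB(r,K) \ .
\]
\end{corollary}

\begin{remark}
Proposition \ref{rare} is false in three space-time dimensions. There the free massless scalar field has coherent states of arbitrarily small energy and arbitrarily large mean field on the unit disc.
\end{remark}

\section{Electric charge at short distances}\label{S4}

We now prove (\ref{basic}) and deduce the theorems of Landau and K\"all\'en. Throughout, $0<p<1$ is a fixed probability, which may be as small as one likes.

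\subsection{Landau's inequality}

\begin{definition}
The \textbf{charge of $\xi\neq0$ at resolution $\lambda$} is
\[
q(\xi,\lambda):=\sup\{q\geq0 \ : \ \|\one(|Q_\lambda|\geq q)\,\xi\|^2\geq p\,\|\xi\|^2\} \ .
\]
We also set $q(0,\lambda):=0$.
\end{definition}
This definition does not require the charge to be sharp. A vacuum polarization cloud, a Coulomb tail or a compensating charge elsewhere are all allowed.

\begin{proposition}\label{master}
There is $C$, depending only on $K,p,N$ and the functions $\vartheta,\varphi$, such that
\[
q(\xi,\lambda)^2\leq C\,\beta(\lambda)
\]
for all $\lambda>0$ and all unit vectors $\xi\in\cB(\lambda,K)$.
\end{proposition}
\begin{proof}
Corollary \ref{cheb}, with $X=Q_\lambda$ and $\delta^2=p/2$, gives $q(\xi,\lambda)\leq M\|Q_\lambda\Omega\|$. Now apply Lemma \ref{twopoint}$(iii)$.
\end{proof}

In our normalization the flux of a unit charge at distance $\lambda$ is of order $\alpha(\lambda)$, which is the usual meaning of the running charge. (Section \ref{S5} derives this order of magnitude from the Wilson loops at weak coupling.) Accordingly, we say that \emph{unit charges are $K$-pointlike at the scale $\lambda$} if there is a unit vector $\xi\in\cB(\lambda,K)$ with $q(\xi,\lambda)\geq\alpha(\lambda)/K$.

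\begin{theorem}[Landau pole]\label{landau}
Assume (A), (B), (C). For each $K\geq1$ there is $b>0$, depending only on the data in Proposition \ref{master}, with the following property. If unit charges are $K$-pointlike at all scales in $[\lambda_-,\lambda_+]$, then $\beta\geq b\,\alpha^2$ on this interval and (\ref{LI}) holds. In particular:
\begin{itemize}
\item[(i)] $\lambda_->\lambda_+\exp(-1/(b\,\alpha(\lambda_+)))$, so unit charges cannot be $K$-pointlike at all small scales;
\item[(ii)] if they are $K$-pointlike at all large scales, as massless charges would be, then $e=0$.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{master} gives $\beta\geq b\,\alpha^2$ with $b=1/(CK^2)$. This reads $d(1/\alpha)/d\log\lambda\geq b$, and integration gives (\ref{LI}). Part $(i)$ follows from $1/\alpha(\lambda_-)>0$. Part $(ii)$ follows on letting $\lambda_+\to\infty$.
\end{proof}

\subsection{Tempered charged fields}

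\paragraph{Pointlike sources.} A \emph{pointlike source} is a non-zero continuous linear map $\Psi:\cS(\bR^4)\to\cH$ such that $U(x)\Psi(s)=\Psi(s(\cdot-x))$. The example to keep in mind is $\Psi(s)=\psi(s)\Omega$, where $\psi$ is a component of a tempered electron field in a physical gauge, such as the Coulomb gauge.

Fix a real $s\in C_c^\infty(\bR^4)$ with $\int s\neq0$ and with support as small as desired. Put
\[
s_\lambda(x):=s(x/\lambda) \ ,\qquad\xi_\lambda:=\Psi(s_\lambda) \ ,\qquad q(\lambda):=q(\xi_\lambda,\lambda) \ .
\]
We say that $\Psi$ \emph{retains its charge} if $\liminf_{\lambda\to0}q(\lambda)>0$. This is a weak form of Gauss's law: an electron created near a point is found there with non-vanishing probability.

Temperedness alone controls the energy of $\xi_\lambda$ at most scales. The argument is a standard selection of doubling scales; compare the regular scales of \cite{ADC}.

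\begin{lemma}\label{regular}
Let $\nu\neq0$ be a polynomially bounded positive measure on $[0,\infty)$, let $\mu_0>0$ and $0<\gamma<1$. There is a set $\cG\subset\bN$ of lower density at least $1-\gamma$ on which $n_k:=\nu([0,2^k\mu_0])>0$, and such that every bounded, rapidly decreasing Borel function $w\geq0$ satisfies
\[
\int w(2^{-k}\mu)\,d\nu(\mu)\leq C_w\,n_k \ ,\qquad k\in\cG \ .
\]
\end{lemma}
\begin{proof}
Choose $k_0$ with $n_{k_0}>0$. For $k\geq k_0$ the sequence $a_k:=\log_2n_k$ is increasing, and $a_k\leq D(k+1)$ for some $D>0$. Let $\cG$ consist of the $k\geq k_0$ such that $a_{k+j}-a_k\leq Dj/\gamma$ for all $j\geq1$. For $k\in\cG$ the estimate follows by splitting the integral into dyadic intervals.

Let $B$ be the number of integers in $[k_0,m]\setminus\cG$, and suppose $B>0$. Take the smallest one, $k$, and $j$ with $a_{k+j}-a_k>Dj/\gamma$. Select the interval $[k,k+j)$, and repeat with the integers not yet covered. This covers all $B$ integers by disjoint intervals. Let $k_1$ be the right end of the last one, and $d:=\max(k_1-1-m,0)$. The intervals have total length at least $B+d$, so
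\[
(B+d)D/\gamma\leq a_{k_1}-a_{k_0}\leq D(m+d+2)-a_{k_0} \ .
\]
Hence $B\leq\gamma m+\mathrm{const}$.
\end{proof}

\begin{lemma}\label{energy}
Let $\Psi$ be a pointlike source and $0<\gamma<1$. There are $K\geq1$ and a set $\cG\subset\bN$ of lower density at least $1-\gamma$ such that $\xi_\lambda\neq0$ and $\xi_\lambda/\|\xi_\lambda\|\in\cB(\lambda,K)$ for $\lambda=2^{-k}$, $k\in\cG$.
\end{lemma}
\begin{proof}
By the Bochner--Schwartz theorem there is a non-zero tempered positive measure $\tilde\nu$ on $\overline V_+$ with
\[
\|\xi_\lambda\|^2=\lambda^8\!\int|\widehat s(\lambda p)|^2d\tilde\nu(p) \ ,\qquad
\lambda\|H^{1/2}\xi_\lambda\|^2=\lambda^8\!\int\lambda p_0\,|\widehat s(\lambda p)|^2d\tilde\nu(p) \ .
\]
Choose $\mu_0$ such that $|\widehat s\,|$ is bounded away from zero on $\overline V_+\cap\{p_0\leq\mu_0\}$. Apply Lemma \ref{regular} to the image of $\tilde\nu$ under $p\mapsto p_0$. For $k\in\cG$ the first integral is at least a positive constant times $n_k$, and the second is at most a constant times $n_k$.
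\end{proof}

\begin{theorem}[Infinite charge renormalization]\label{kallen}
Assume (A), (B), (C). Let $\Psi$ be any pointlike source and $0<\gamma<1$. There are a constant $C$ and a set $\cG\subset\bN$ of lower density at least $1-\gamma$ such that, for all $n$,
\begin{equation}\label{sumrule}
\sum_{k\in\cG,\ k<n}q(2^{-k})^2\leq C\,\alpha(2^{-n}) \ ,\qquad
\sum_{k\in\cG}\Big(\frac{q(2^{-k})}{\alpha(2^{-k})}\Big)^2\leq\frac C{\alpha(1)} \ .
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] if $\Psi$ retains its charge, then $\alpha(\lambda)\geq c\log(1/\lambda)$ for some $c>0$ and all small $\lambda$; hence $e_0=\infty$ and $Z_3=0$;
\item[(ii)] in every case $\liminf_{\lambda\to0}q(\lambda)/\alpha(\lambda)=0$; no pointlike source carries a unit of the running charge at all short distances.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{energy} and Proposition \ref{master} we have $q(2^{-k})^2\leq C\beta(2^{-k})$ for $k\in\cG$. Insert (\ref{dyadic}) and sum the two telescoping series. This gives (\ref{sumrule}). In case $(i)$ the first sum grows linearly in $n$, and $\alpha$ is monotone. Part $(ii)$ holds because $\cG$ is infinite.
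\end{proof}

\begin{remark}
We add two comments.
\begin{enumerate}
\item K\"all\'en supposed that the mass and field renormalizations of the electron are finite, and concluded that \emph{some} constant is infinite. Here these two are unrestricted, and the infinite constant is identified.
\item The logarithm cannot be improved under the present assumptions. Take the generalized free field with $d\rho=\delta(m)\,dm+\one_{m\geq1}\,dm/m$, and $\Psi(s)=F_{01}(s)\Omega$. Then $\alpha(\lambda)$ is of order $\log(1/\lambda)$ and $\|Q_\lambda\Omega\|$ is of order $1$ as $\lambda\to0$. In a one-particle state the law of $Q_\lambda$ is a mixture of its laws in the first two oscillator levels. So $q(\lambda)$ is of order $1$.
\end{enumerate}
\end{remark}

\paragraph{The operator form of Gauss's law.} In QED, vacuum polarization is expected to spoil the exact commutation relation between a physical charged field and $Q_\lambda$ \cite{BDMRS}. This is why we have used probabilities. When the exact relation does hold, no hypothesis on $q(\lambda)$ is needed.

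\begin{proposition}\label{exact}
Assume (A), (B). For small $\lambda$ let $Q_\lambda$ be any self-adjoint operators affiliated with $\cA(O_\lambda)$, with $\Omega\in D(Q_\lambda)$. Let $T_\lambda$ be closed densely defined operators such that $|T_\lambda|$ and $|T_\lambda^*|$ are affiliated with $\cA(O_\lambda)$. Suppose that $T_\lambda\Omega=\Psi(s_\lambda)$ and $T_\lambda^*\Omega=\Psi'(s_\lambda)$ for two pointlike sources, and that for a fixed real $q\neq0$
\[
e^{itQ_\lambda}T_\lambda e^{-itQ_\lambda}=e^{itq}\,T_\lambda \ ,\qquad t\in\bR \ .
\]
Then there is $c>0$ such that $\|Q_{2^{-k}}\Omega\|\geq c|q|$ for all $k$ in a set of lower density at least $1/2$.
\end{proposition}
\begin{proof}
The proof of Lemma \ref{energy} applies to $\Psi\oplus\Psi'$ with $\gamma=1/2$. Let $\lambda$ be one of the resulting scales, and drop the index. Exchanging $T$ and $T^*$ if necessary, we may assume $\sigma:=\|T\Omega\|\geq\|T^*\Omega\|$. Then $\xi:=T\Omega/\sigma\in\cB(\lambda,2K)$. Put $M:=M(2K,1/4)$ and $\Pi:=\one(|T^*|>M\sigma)$. By Corollary \ref{cheb}, $\|\Pi\xi\|\leq1/4$.

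The projection $\Pi$ commutes with $Q$. So $(\one-\Pi)T$ extends to an operator $T'$ of norm at most $M\sigma$ such that $g(Q)T'=T'g(Q+q)$ for bounded Borel functions $g$. Hence
\[
\|\one(|Q|<|q|/2)\,\xi\|\leq\tfrac14+M\,\|\one(|Q|>|q|/2)\,\Omega\|\leq\tfrac14+2M\|Q\Omega\|/|q| \ .
\]
Suppose that $\|Q\Omega\|\leq|q|/(8M)$. Then the left side is at most $1/2$. By Corollary \ref{cheb}, also $\|\one(|Q|\geq|q|/2)\,\xi\|\leq1/4$. This contradicts $\|\xi\|=1$.
\end{proof}

For the electric charge, Lemma \ref{twopoint}$(iii)$ and (\ref{dyadic}) again give $\alpha(\lambda)\geq c\log(1/\lambda)$. The proposition also covers the Noether current of a global symmetry acting on a Wightman field.

\section{Wilson loops and charge transporters}\label{S5}

We now turn to the transporters (\ref{transp}). Two of them, along complementary halves of a loop, should multiply to the Wilson loop, up to factors at the end points. We keep only this feature and bounds on their size. The presence of charge at the end points will be a consequence.

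\subsection{Cutting a loop}

\paragraph{The geometry.} Let $\ell$ be the boundary of the rectangle $\{x^0=x^2=0,\ 0\leq x^1\leq2,\ |x^3|\leq2\}$, and let $\ell_\pm$ be its two halves $\pm x^3\geq0$. They meet at the origin, inside the sphere defining $Q_1$, and at one point outside it. Put
\[
R_\pm:=\{x \ : \ |x^0|<1/20 \ ,\ \ \mathrm{dist}(\vec x,\ell_\pm)<1/20\} \ .
\]
Let $\zeta$ be a smooth probability density supported in $|\vec x|<1/100$. Let $f$ be the 2-form obtained by smearing the rectangle with $\vartheta(x^0)\zeta(\vec x)$. It is supported in $O_3$. Up to orientation, $\partial_\nu f^{\mu\nu}=(0,\vartheta\,\vec h)$ with $\vec h(\vec x)=\oint_\ell\zeta(\vec x-\vec y)\,d\vec y$. The Wilson loop, called a cycle phase in \cite{CRV}, is
\[
W_\lambda:=e^{i\Phi_\lambda} \ ,\qquad\Phi_\lambda:=F(f_\lambda) \ .
\]

Choose real smooth functions $\chi_\pm(x^3)$ with $\chi_++\chi_-=1$ and $\chi_\pm=0$ for $\pm x^3\leq-1/8$. Put $g^\pm:=\chi_\pm\mathsf q$ and $E_\lambda^\pm:=F(g_\lambda^\pm)$. These are the electric fluxes through the two hemispheres, and $Q_\lambda=E_\lambda^++E_\lambda^-$ on $\cD$. The spatial support of $g^\pm$ has distance greater than $0.4$ from $\ell_\mp$. Therefore $E_\lambda^\pm$ commutes with $\cA(\lambda R_\mp)$.

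The \emph{flux carried by} a bounded operator $X$ is the vacuum expectation of $[E_\lambda^+,X]$,
\[
\Fl_\lambda(X):=(E_\lambda^+\Omega,X\Omega)-(X^*\Omega,E_\lambda^+\Omega) \ .
\]
At weak coupling, any operator close to the Wilson loop carries a flux of order $\alpha$.

\begin{lemma}\label{flux}
There are $\alpha_0,\eps_0>0$, depending only on $N$ and the fixed test functions, with the following property. If $\alpha(\lambda)\leq\alpha_0$, $\beta(\lambda)\leq\eps_0\,\alpha(\lambda)$ and
\begin{equation}\label{close}
\|(X-W_\lambda)\Omega\|+\|(X-W_\lambda)^*\Omega\|\leq\eps_0\,\alpha(\lambda)^{1/2} \ ,
\end{equation}
then $|\Fl_\lambda(X)|\geq\alpha(\lambda)/2$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{link}
\langle g^+,f\rangle_0=\pm i/2 \ ,
\end{equation}
which is Roberts' linking commutator \cite{Rob,BCRV1}. Put $\vec G:=\chi_+\nabla\varphi$ and $\vec h_t:=\cos(t\sqrt{-\Delta})\,\vec h$. By (\ref{KL}),
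\[
\langle g^+,f\rangle_0=\pm\frac i2\int dt\,(\vartheta*\vartheta)(t)\,I(t) \ ,\qquad I(t):=\int\vec G\cdot\vec h_t\,d^3x \ .
\]
For $|t|\leq1/50$ the field $\vec h_t$ is divergence free and supported within distance $3/100$ of $\ell$. There $\mathrm{curl}\,\vec G=\nabla\chi_+\times\nabla\varphi$ vanishes. So $I''(t)=-\int\mathrm{curl}\,\vec G\cdot\mathrm{curl}\,\vec h_t=0$, and $I'(0)=0$. Finally, $I(0)$ is an average of the integrals of $\chi_+d\varphi$ over small translates of $\ell$. These all equal $1$ or all equal $-1$. This proves (\ref{link}).

We drop the index $\lambda$. By Lemma \ref{twopoint}$(i)$, the expression $\Fl(\one+i\Phi)=-2\,\mathrm{Im}(E^+\Omega,\Phi\Omega)$ has modulus at least $\alpha-C\beta$. By Lemma \ref{twopoint}$(ii)$, $\|E^+\Omega\|^2\leq C\alpha$ and $\Phi\Omega/(C\alpha)^{1/2}\in\cB(3\lambda,3)$.

Let $0<\delta<1$, $M:=M(3,\delta)$ and $s:=M\|\Phi\Omega\|$. Since $|e^{ix}-1-ix|\leq\min(x^2/2,2|x|)$, Corollary \ref{cheb} gives
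\[
\|(e^{\pm i\Phi}-\one\mp i\Phi)\Omega\|\leq\tfrac s2\|\Phi\Omega\|+2\|\one(|\Phi|>s)\Phi\Omega\|\leq\tfrac12MC\alpha+2\delta(C\alpha)^{1/2} \ .
\]
Together with (\ref{close}), this yields $|\Fl(X)|\geq\alpha\big(1-C'(\eps_0+\delta+M\alpha_0^{1/2})\big)$. Choose $\eps_0$ and $\delta$ small, and then $\alpha_0$.
\end{proof}

\paragraph{Transporters.} The Wilson loop need not factorize exactly, and the operators (\ref{transp}) need not be unitary. We therefore allow finite sums of products.

\begin{definition}
A \textbf{cut loop of cost $K$ at the scale $\lambda$} is an operator $X=\sum_{i=1}^nu_iv_i$, with $n\leq K$, where $u_i\in\cA(\lambda R_+)$ and $v_i\in\cA(\lambda R_-)$ have norm at most $1$ and
\begin{itemize}
\item[(a)] $u_i^*\Omega\in\cB(\lambda,K)$;
\item[(b)] $v_i\Omega\in D(Q_\lambda)$ and $\|Q_\lambda v_i\Omega-v_iQ_\lambda\Omega\|\leq K\alpha(\lambda)$.
\end{itemize}
\end{definition}
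Both conditions are upper bounds. The first says that a transporter of size $\lambda$ costs an energy of order at most $1/\lambda$. The second says that it moves a bounded number of unit charges.

\begin{theorem}\label{cut}
Assume (A), (B), (C). For each $K\geq2$ there is $b>0$, depending only on $K$, $N$ and the fixed test functions, such that $\beta(\lambda)\geq b\,\alpha(\lambda)^2$ whenever a cut loop $X$ of cost $K$ at the scale $\lambda$ satisfies one of the following:
\begin{itemize}
\item[(i)] $|\Fl_\lambda(X)|\geq\alpha(\lambda)/K$;
\item[(ii)] $\alpha(\lambda)\leq\alpha_0$, and $X$ approximates the Wilson loop as in (\ref{close}).
\end{itemize}
Hence (\ref{LI}) holds on any interval of such scales, and no such interval extends to $\lambda=0$.
\end{theorem}
\begin{proof}
We drop the index $\lambda$. In case $(ii)$, either $\beta>\eps_0\alpha\geq(\eps_0/\alpha_0)\alpha^2$, or $(i)$ holds by Lemma \ref{flux}. So assume $(i)$, and consider one term $uv$ of $X$.

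By causality $E^+v\Omega=vE^+\Omega$ and $E^-u^*\Omega=u^*E^-\Omega$. For $\phi\in\cD$ we have
\[
(E^-\phi,v\Omega)=(\phi,Qv\Omega-E^+v\Omega) \ .
\]
Since $\cD$ is a core for $E^-$, it follows that $v\Omega\in D(E^-)$ and $Qv\Omega=E^+v\Omega+E^-v\Omega$. Therefore
\[
(u^*\Omega,Qv\Omega)=((uv)^*\Omega,E^+\Omega)+(E^-\Omega,uv\Omega) \ ,
\]
that is,
\begin{equation}\label{gauss}
\Fl(uv)=(Q\Omega,uv\Omega)-(u^*\Omega,Qv\Omega) \ .
\end{equation}
This is Gauss's law: the flux along the loop is accounted for by the charge at the cut.

Put $\sigma:=\|Q\Omega\|$, $\delta:=1/(2K^3)$ and $M:=M(K,\delta)$. We split the last term of (\ref{gauss}) with the projection $\one(|Q|>M\sigma)$. By (a), Corollary \ref{cheb} and (b),
\[
|(u^*\Omega,Qv\Omega)|\leq M\sigma+\delta\,\|Qv\Omega\|\leq M\sigma+\delta(\sigma+K\alpha) \ .
\]
Summing over the terms of $X$ gives
\[
\alpha/K\leq|\Fl(X)|\leq K(M+2)\,\sigma+\alpha/(2K) \ .
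\]
So $\sigma\geq\alpha/(2K^2(M+2))$, and Lemma \ref{twopoint}$(iii)$ gives $\beta\geq b\,\alpha^2$. The last statement follows as in Theorem \ref{landau}.
\end{proof}

\subsection{The short distance limit of the loops}

We say that the Wilson loops are \emph{regular at short distances} if the functions $t\mapsto\omega(e^{it\Phi_\lambda})$, $0<\lambda\leq1$, are equicontinuous at $t=0$. By the standard criterion for characteristic functions, this means that the vacuum distributions of the fluxes $\Phi_\lambda$ form a tight family. It is necessary if the flux is to exist as a self-adjoint operator in a short distance limit of the representation of \cite{CRV}.

\begin{theorem}\label{dich}
Assume (A), (B), (C). The Wilson loops are regular at short distances if, and only if, $e_0<\infty$. In that case no pointlike source retains its charge.
\end{theorem}
\begin{proof}
If $e_0<\infty$, then $\|\Phi_\lambda\Omega\|$ is bounded by Lemma \ref{twopoint}$(ii)$, and tightness follows.

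Let $e_0=\infty$. By (\ref{link}), $\langle f,f\rangle_0>0$. So $\langle f,f\rangle_m$ is bounded away from zero on some interval $[0,\mu_0]$. Apply Lemma \ref{regular} to $\rho$, with $w(m)=\langle\partial_0f,\partial_0f\rangle_m$. Along the resulting scales $\lambda=2^{-k}$ we have
\[
\sigma^2:=\|\Phi_\lambda\Omega\|^2\geq c\,\rho([0,2^k\mu_0])\to\infty \ ,\qquad\|\lambda H\Phi_\lambda\Omega\|\leq C\sigma \ .
\]
Thus $\Phi_\lambda\Omega/\sigma\in\cB(3\lambda,K)$ for a fixed $K$. With $M:=M(K,1/2)$, Corollary \ref{cheb} gives $\|\one(|\Phi_\lambda|>M\sigma)\Phi_\lambda\Omega\|\leq\sigma/2$. Splitting the second moment at $\sigma/2$ and at $M\sigma$, we obtain
\[
\sigma^2\leq\tfrac14\sigma^2+M^2\sigma^2\,\omega\big(\one(|\Phi_\lambda|>\sigma/2)\big)+\tfrac14\sigma^2 \ .
\]
So $|\Phi_\lambda|$ exceeds $\sigma/2\to\infty$ with probability at least $1/(2M^2)$, and the family is not tight. The last statement is Theorem \ref{kallen}$(i)$.
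\end{proof}

\section{Concluding remarks}\label{concl}

We have shown that a charge which can be localized at the scale $\lambda$ polarizes the vacuum at that scale, by an amount which no interaction can make small. Summed over scales, this excludes a finite bare charge. In particular, it excludes the finite QED of \cite{JWB,Ad} for any tempered electron field which retains its charge. For the programme of \cite{Rob,CRV}, it means that transporters of unit flux and bounded cost can exist only down to a positive length, which obeys Landau's estimate.\smallskip

The results fall short of excluding every local theory with electric charges, in two respects. First, the pointlike nature of the charges is a hypothesis. We have expressed it through states, fields and transporters, but we have not derived it from the mere existence of a charged sector. Second, we have not ruled out a theory with infinite bare charge in which the flux of the electron becomes small compared with $\alpha(\lambda)$. By Theorem \ref{dich}, its Wilson loops would not be regular at short distances.\smallskip

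The homogeneous Maxwell equation enters through the form (\ref{KL}) of the two-point function, which makes the charge fluctuations summable over scales. In theories with magnetic monopoles this equation fails, and the argument does not apply. It would be interesting to know whether a local theory with electric charges must always contain them.

\end{document}
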